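# Learning to manipulate a leader who chooses the equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng, Gan and Li showed that a Stackelberg follower can learn an optimal misreport with polynomially many queries, provided he can ask whether a profile of his own choice is an equilibrium. They left open the case where the leader chooses which equilibrium to reveal. We resolve this case. Exact learning takes $O(mnL)$ queries for $m\times n$ games with $L$-bit entries, apart from one degeneracy in which it can be impossible. In every game, the follower can achieve total regret $O(mnL)$, over any horizon, against the best payoff that a fully informed follower could guarantee. For the original oracle we obtain $O(mnL)$ queries in every game, and prove that this is optimal when $n=O(m)$.

## 1. Setting and results

The leader has $m\ge2$ actions and the follower has $n\ge2$. Let $\Delta$ be the leader's simplex, with vertices $e_i$. We identify a vector $g\in\mathbb R^m$ with the function $g(x)=g\cdot x$. Every affine function on $\Delta$ has this form.

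The leader's hidden payoff matrix $A$ has columns $a_1,\dots,a_n$. Its entries are fractions whose numerators and denominators have absolute value at most $2^L$, for a known $L\ge1$. The follower's true payoff columns $f_j$ are rational and scaled to $[0,1]$.

A *report* is a matrix $B$ with columns $b_j$. Its regions are $R_j=\{x\in\Delta:b_j(x)=\max_k b_k(x)\}$. A *strong Stackelberg equilibrium* (SSE) is a profile $(x,j)$ maximizing $a_j(x)$ subject to $x\in R_j$. We call $j$ its *response* and write $\operatorname{val}(B)$ for the maximum. A profile is *inducible* if it is an SSE for some report. Put

$$v=\max_x\min_j a_j(x),\qquad M_j=\max_x a_j(x),\qquad \mu=\min_jM_j .$$

Then $\mu\ge v$, and $\operatorname{val}(B)\ge v$ for every $B$. There are two benchmarks:

$$V=\max\{f_j(x):(x,j)\text{ inducible}\},\qquad W=\sup_B\ \min_{(x,j)\text{ SSE for }B}f_j(x).$$

A report is *optimal* if one of its SSEs pays the follower $V$. If the leader chooses among SSEs adversarially, even a follower who knows $A$ cannot get more than $W$.

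We consider two oracles.

- The **verification oracle** takes $(B,x,j)$ and says whether $(x,j)$ is an SSE for $B$.
- The **selection oracle** takes $B$ and returns one SSE. Its choice may be adversarial and may depend on the history.

### Previous results

**Theorem B** (Birmpas et al. [1]). *A profile $(x,j)$ is inducible if and only if $a_j(x)\ge v$. Given $A$, an inducing report can be computed in polynomial time.*

With full information and under a nondegeneracy assumption, [1] also constructs near-optimal reports with a unique SSE.

Chen, Deng, Gan and Li [2] find an optimal report in polynomial time with polynomially many verification queries. They give no explicit polynomial and no lower bound. Their conclusion asks whether optimal or near-optimal manipulation can be learned from a selection oracle, which does not allow tests of payoff equality. Their later paper [3], which I know only from its abstract, learns a payoff function strategically equivalent to the leader's with polynomially many queries. I know of no earlier solution to the selection problem and no earlier tight query bounds.

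### New results

Call $j$ a *floor column* if $M_j=v$. Call $A$ *regular* if each floor column has a unique maximizing row. In particular, $A$ is regular whenever $v<\mu$, whatever ties it contains.

**Theorem 1 (exact learning).** A deterministic polynomial-time algorithm computes the set of inducible profiles and, without further queries, a report inducing any requested one. In particular, it computes an optimal report. It uses

- (a) $O(mnL)$ verification queries, for every $A$;
- (b) $O(mnL)$ selection queries, for every regular $A$;
- (c) $O((m+n)L\log(mn))$ selection queries, if $A$ is regular and $M_1,\dots,M_n$ are distinct.

**Theorem 2 (every game).** Suppose that in each round the follower submits a report, the leader selects an SSE, and the follower receives his true payoff there. A deterministic algorithm, using time polynomial in the input size and $\log\tau$ in round $\tau$, earns at least $W-1/\tau^2$ in all but $O(mnL)$ rounds. Its total payoff over any $T$ rounds is therefore at least $TW-O(mnL)$.

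Moreover, let $S$ be the set of floor columns and $X^*$ the set of maximin strategies, and let $\max\emptyset=-\infty$. Then $W=\max(V^+,W_0)$, where

$$V^+=\max\{f_j(x):j\notin S,\ a_j(x)\ge v\},\qquad W_0=\min_{x\in X^*}\max_{j\in S}f_j(x).$$

If $A$ is regular, then $W=V$.

**Theorem 3 (limits).** Parts (a) and (b) hold for randomized algorithms with success probability $2/3$. Their hard instances are regular, and have distinct column maxima if $n\le2^{L-1}$.

- (a) Learning the inducible set needs $\Omega(mnL)$ verification queries, or $\Omega((m+n)L/\log(m+n))$ selection queries.
- (b) For $m\ge3$, finding an optimal report needs $\Omega(m\min(m,n)L)$ verification queries, or $\Omega(mL/\log(m+n))$ selection queries.
- (c) Deterministically finding an optimal report needs $(m-2)(n-1)$ selection queries, even for regular games with entries in $\{0,-1\}$.
- (d) Theorem 1(b) becomes false, for any finite number of queries, if either regularity or knowledge of $L$ is dropped.

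Thus Theorem 1(a) is optimal up to a constant factor, Theorem 1(b) is optimal for bounded $L$, and Theorem 1(c) is optimal up to logarithmic factors when $n\le 2^{L-1}$. Two gaps remain: finding a single optimal report when $n\gg m$, and the selection complexity for large $L$ with tied column maxima.

From [2] we borrow covers, surrogate leader matrices, and the calibration of two columns at two payoff levels. The formula in Lemma 4 comes from [1]. The new ingredients are tests that need only weak inequalities, a pruning argument that removes ties without identifying them, and the reports of Section 5.

## 2. Tools

A report *on* $J\subseteq[n]$ makes all columns outside $J$ strictly dominated. Our algorithms read only the response and the support of the returned strategy.

**Precision.** The maximin value of a two-column subgame is attained on at most two rows. It is therefore an entry of $A$, or has the form $(ad-bc)/(a+d-b-c)$ for four entries. Hence there is a known integer $H=2^{O(L)}$, $H\ge2$, with the following property. Every nonzero difference between entries or two-column values has absolute value in $[1/H,H]$, and every ratio of two such differences has numerator and denominator at most $H$ in absolute value.

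**Bisection.** Let $\rho\in[0,Z]$ have denominator at most $H$, where $Z\in\{1,H\}$. Suppose that for any $z\in(0,Z)$ we can obtain a true statement "$\rho\le z$" or "$\rho\ge z$". Then $O(L)$ bisection steps give a closed interval of length less than $H^{-2}$ containing $\rho$. Continued fractions recover $\rho$ as the only fraction in it with denominator at most $H$. If the procedure is run on arbitrary answers and finds no such fraction, it returns $0$.

**Lemma 4 (insertion).** Take a report on $J$, columns $\ell\in J$ and $k\notin J$, an affine function $h$, and a tolerance $\delta>0$. Add the column

$$b_k=b_\ell+\Lambda h,\qquad \Lambda=\bigl(1+\max_{j\in J}\|b_j-b_\ell\|_\infty\bigr)/\delta .$$

The new regions satisfy, for all $j\in J$,

$$R_\ell\cap\{h\ge0\}\subseteq R'_k\subseteq\{h\ge0\},\qquad R_j\cap\{h\le0\}\subseteq R'_j\subseteq R_j\cap\{h<\delta\}.$$

*Proof.* The difference $b_k-b_\ell$ has the sign of $h$, which gives the first three inclusions. On $R'_j$ we have $\Lambda h\le b_j-b_\ell<\Lambda\delta$, which gives the last. ∎

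To *insert $k$ along $h$ at $y$*, where $h(y)=0$, take $\ell$ to be a best response to $y$. Then $y\in R'_k$.

### Directions

Suppose we know a maximizing row $t=t_k$ of column $k$. A *direction* for $k$ is a vector $u_k\in[0,1]^m$ with $u_k(e_t)=0$, $\max u_k=1$, and

$$a_k=M_k-\gamma_ku_k,\qquad \gamma_k=\max a_k-\min a_k\ge0 .$$

Write $d=M_k-a_k$. Given distinct rows $i,i'\ne t$ and $z\in(0,1]$, a *comparison* returns a true statement "$d_i\le zd_{i'}$" or "$d_i\ge zd_{i'}$".

A direction can be found with $O(mL)$ comparisons, by a knockout tournament among the rows other than $t$. In each match, one comparison with $z=1$ gives a loser $i$ and a winner $i'$ with $d_i\le d_{i'}$. Bisection then gives $\rho\in[0,1]$ with $d_i=\rho d_{i'}$. If $d_{i'}=0$, any output is correct. Finally, let $u_k(e_i)$ be the product of the ratios along the chain from $i$ to the champion.

**Lemma 5 (probe).** Let $C$ be a set of rows on which $d>0$. Let $\eta=1/(2H^2)$ and $0<\xi\le1$, and put

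$$h(x)=x_i+\frac{x_{i'}}z+\eta\sum_{s\in C\setminus\{i,i'\}}x_s-\xi ,$$

$$y=e_t+\xi(e_i-e_t),\qquad y'=e_t+\xi z(e_{i'}-e_t),$$

so that $h(y)=h(y')=0$. Suppose $\{y,y'\}\subseteq R_k\subseteq\{h\ge0\}$. Then the maximum of $a_k$ on $R_k$ is at least $M_k-\xi H$ and is attained at $y$ or $y'$. The support of any maximizer answers the comparison $(i,i',z)$.

*Proof.* Let $\sigma=\min(d_i,zd_{i'})\le H$. Coordinatewise, $d\ge\sigma(h+\xi)$. The inequality is strict on $C\setminus\{i,i'\}$, because $1/H>\sigma\eta$. So the minimum of $d$ on $R_k$ is $\xi\sigma$, attained at $y$ or $y'$.

A minimizer $x$ is supported on coordinates where equality holds. Since $h(x)\ge0$, either $x_i>0$, giving $d_i=\sigma\le zd_{i'}$, or $x_{i'}>0$, giving $zd_{i'}=\sigma\le d_i$. ∎

### Thresholds

Fix a reference column $r$. For $k\ne r$ with $M_k\ge M_r$, put $v_k=\max_x\min(a_r(x),a_k(x))$. Then

$$a_r(x)>v_k\ \Longrightarrow\ a_k(x)<v_k. \tag{1}$$

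Indeed, the hypothesis gives $M_k>v_k$. If also $a_k(x)\ge v_k$, a small step from $x$ towards $e_{t_k}$ would make both payoffs exceed $v_k$.

**Lemma 6.** Given $u_k$, with $O(L)$ selection queries we reach one of two outcomes.

- Column $k$ is declared *high*. Then $a_k\ge M_r$ on $\Delta$.
- We obtain $g_k=u_k-\theta_k$ with $0\le\theta_k<1$. Then either $\gamma_k>0$ and $g_k=(v_k-a_k)/\gamma_k$, or $a_k\equiv M_r$.

*Proof.* For $z\in(0,1)$, query the report $b_r=0$, $b_k=u_k-z$ on $\{r,k\}$. Read response $k$ as "$\theta_k\ge z$" and response $r$ as "$\theta_k\le z$". Bisect on $[0,1]$, and declare $k$ high if the result is $1$.

The maximum of $a_k$ on $R_k$ is $w=M_k-\gamma_kz$, and $a_k\ge w$ on $R_r$. Response $k$ implies $w=\operatorname{val}(B)\ge v_k$. An answer $(x,r)$ implies $\min(a_r(x),a_k(x))\ge w$, so $w\le v_k$.

If $\gamma_k>0$, bisection therefore returns $\min\{1,(M_k-v_k)/\gamma_k\}$. When this equals $1$, we have $a_k\ge v_k$ everywhere, and (1) gives $M_r\le v_k$.

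If $\gamma_k=0$, then $a_k\equiv M_k\ge M_r$. When this inequality is strict, the response is always $k$ and the result is $1$. ∎

## 3. The learning algorithm

A *chart* is a family $g_1,\dots,g_n$ with $\max_jg_j\ge0$ on $\Delta$ such that, for every $j$:

- **(C1)** $g_j(x)\le0$ if and only if $a_j(x)\ge v$.
- **(C2)** $g_j(x)\ge0$ implies $a_j(x)\le v$.
- **(C3)** If $j$ is not a floor column, $a_j$ is a nonincreasing affine function of $g_j$.

These three conditions hold for any positive multiple of $v-a_j$. They also hold for $u_j-2$ if $a_j\ge v$ everywhere. By Theorem B, a chart describes the inducible set.

We first compute a chart of a regular game using the selection oracle. Steps 1–3 and Lemma 7 do not use regularity.

**Step 1: maxima.** A report on $\{j\}$ reveals a maximizing row $t_j$: take any row in the support of the answer. The zero report on two columns returns one with the weakly larger maximum. So with $O(n)$ queries we find all $t_j$ and relabel the columns so that $M_1=\mu$.

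**Step 2: first attempt at directions.** For each $k\ne1$, run the tournament. For each comparison, query $b_1=0$, $b_k=h$ on $\{1,k\}$, with $h$ from Lemma 5, $C=\emptyset$ and $\xi=1/(2mH^2)$.

An SSE with response $k$ answers the comparison. Response $1$ implies $\mu\ge M_k-\xi H>M_k-1/H$, hence $M_k=\mu$. In that case abandon column $k$.

Let $U$ consist of column $1$ and the abandoned columns. Every column in $U$ has maximum $\mu$, and we know directions for all the others.

**Step 3: thresholds.** Apply Lemma 6 with $r=1$ to every $k\notin U$. For high columns put $g_k=u_k-2$. Let $P$ be the set of the remaining columns outside $U$.

The *atoms* are the columns $k\in P$ and the pairs $(i,j)$ with $j\in U$ and $i\ne t_j$. An atom $k$ is *fake* if $a_k\equiv\mu$. An atom $(i,j)$ is *fake* if $a_j(e_i)=\mu$. All other atoms are *genuine*. The algorithm does not know which atoms are fake.

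Given a set of atoms, define for $j\in U$

$$C_j=\{i:(i,j)\text{ is in the set}\},\qquad g_j(x)=\sum_{i\in C_j}x_i .$$

Let $J$ be the set of columns with at least one atom in the set. The set *covers* if at every $x\in\Delta$ some $j\in J$ has $g_j(x)>0$. If all its atoms are genuine, then the choice of $H$ and the inequality $v_k\le\mu$ give

$$a_j(x)\le\mu-g_j(x)/H\qquad\text{whenever }j\in J\text{ and }g_j(x)\ge0. \tag{2}$$

**Lemma 7.** The set of all genuine atoms covers if and only if $v<\mu$.

*Proof.* If it covers, (2) gives $v<\mu$. Conversely, suppose $x$ is uncovered. For $j\in U$, the point $x$ is supported on maximizers of $a_j$, so $a_j(x)=\mu$. For genuine $k\in P$ we have $a_k(x)\ge v_k$, and (1) gives $v_k\ge a_1(x)=\mu$. All other columns are at least $\mu$ everywhere. Hence $v=\mu$. ∎

Test by linear programming whether the set of all atoms covers. If $v<\mu$, it does. If $v=\mu$, regularity excludes fake atoms, so it does not.

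In the case $v=\mu$, the functions $g_j$ defined by the set of all atoms already form a chart. For $j\in U$, the set $\{g_j=0\}$ is the set of maximizers of a floor column. For $k\in P$, we have $v\le v_k\le\mu$, so $g_k=(v-a_k)/\gamma_k$. High columns are at least $v$ everywhere, and $g_1\ge0$.

From now on assume $v<\mu$.

**Step 4: pruning.** Start with all atoms and repeat the following.

1. Query the report $b_j=g_j/\max g_j$ on $J$. Its answer $(x,j)$ has $g_j(x)>0$, since the current set covers.
2. If $j\in P$, name the atom $j$. Otherwise name an atom $(i,j)$ with $i\in C_j$ and $x_i>0$.
3. If the set still covers without the named atom, delete that atom. Otherwise stop.

This takes at most $mn$ queries.

*Claim: no fake atom survives.* All entries of the report are at most $1$. So a present atom $(i,j)$ has $e_i\in R_j$, and a present atom $k$ has $R_k\ne\emptyset$. While a fake atom is present, the answer therefore has $a_j(x)\ge\mu$.

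The named atom is then fake. For $j\in P$ this follows from $g_j(x)>0$, Lemma 6 and $v_j\le\mu$. For $j\in U$, every row in the support of $x$ has payoff $\mu$.

If a fake atom survived, all named atoms, including the last, would be fake. Deleting the last would leave every genuine atom in place, and these cover by Lemma 7. This contradicts the stopping rule and proves the claim.

We now have a covering set satisfying (2). Let $B^*$ be its report, as defined in item 1. Then $\operatorname{val}(B^*)<\mu$, and no column of $J$ is constant.

**Step 5: the remaining directions.** Compute $\kappa=\min_x\max_{j\in J}g_j(x)\in(0,1]$, and put $\xi=\kappa/(8H^2)$. Note that $|g_j|\le1$ for $j\in J$.

Fix $k\in U$ and $t=t_k$. The set $J\setminus\{k\}$ is nonempty, because $g_k(e_t)=0$. Choose $\ell$ in it maximizing $g_\ell(e_t)$. On $J\setminus\{k\}$, take the report with $b_\ell=g_\ell+\kappa/2$ and $b_j=g_j$ otherwise.

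For a comparison, take $h,y,y'$ from Lemma 5 with $C=C_k$. At $y$ and $y'$ we have $g_j-g_\ell\le2\xi\le\kappa/2$, so both points lie in $R_\ell$. Apply Lemma 4 with this $\ell$ and $h$, and tolerance $\xi$. The hypothesis of Lemma 5 then holds for $R'_k$.

Suppose $x\in R'_j$ with $j\ne k$. Then $\eta g_k(x)\le h(x)+\xi<2\xi$, so $g_k(x)<\kappa$. Some column of $J\setminus\{k\}$ thus has $g$-value at least $\kappa$ at $x$, which forces $g_j(x)\ge\kappa/2$. By (2),

$$a_j(x)\le\mu-\kappa/(2H)<M_k-\xi H .$$

So the response is $k$, and the comparison is answered. The tournament now gives $u_k$.

**Step 6: removing constant columns.** For each $k\notin J$ separately, insert $k$ into $B^*$ along $u_k-1$, at a point where $u_k=1$, with any tolerance. The old regions do not change, and $a_k=\min a_k$ on the new nonempty region. Query this report, and discard $k$ if the response is $k$.

Every constant column is discarded, since it is at least $\mu>\operatorname{val}(B^*)$. Let $K\supseteq J$ be the set of remaining columns, and let $v(K)$ be its maximin value. Each discarded column is at least $\operatorname{val}(B^*)\ge v(K)$ everywhere. Hence $v(K)=v$.

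**Step 7: relative scales.** Find $r\in K$ with the smallest maximum, and apply Lemma 6 afresh with this reference. The symbols $v_k$ and $g_k$ now refer to $r$. Discard the high columns from $K$, which preserves $v(K)=v$.

Every discarded column is at least $v$ everywhere, so it receives the chart entry $u_k-2$. It remains to find a positive multiple of $v-a_j$ for each $j\in K$. These multiples have nonnegative maximum everywhere, because $v(K)=v$.

Let a bar denote the rescaling $c\mapsto(c-M_r)/\gamma_r$. Then

$$\bar a_r=-u_r,\qquad \bar a_k=\bar v_k-\rho_kg_k,\qquad \rho_k=\gamma_k/\gamma_r\in[1/H,H].$$

By (1),

$$\bar v_k=\max\{\bar a_r(x):g_k(x)\le0\}. \tag{3}$$

So we can compute $\bar v_k$ and a maximizer $x^k$. Only the ratios $\rho_k$ are unknown.

We will use the fact that $\min a_r<v_k$. Otherwise the nonconstant function $a_r$ would exceed $v_k$ on the relative interior of $\Delta$, and (1) would give $M_k\le v_k<M_r$.

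Process the columns $k\in K\setminus\{r\}$ in nonincreasing order of $\bar v_k$. At the turn of $k$, put $w=\bar v_k$ and

$$p_j=\begin{cases}w-\bar a_j&\text{if }j=r\text{ or }j\text{ has already been processed},\\ g_j&\text{otherwise, including }j=k.\end{cases}$$

These functions are known, and $\bar a_j\le w-p_j/H$ wherever $p_j\ge0$. Compute $\kappa=\min_x\max_{j\in K}p_j(x)$.

*Case $\kappa\le0$.* Take $x$ with all $p_j(x)\le0$. For unprocessed $j\neq r$, equation (3) gives $\bar v_j\ge\bar a_r(x)\ge w\ge\bar v_j$. So every $p_j$ is a positive multiple of $w-\bar a_j$. The point $x$ shows that $\bar v\ge w$, while $\bar v\le\bar v_k=w$. Hence the $p_j$ complete the chart, and we stop.

*Case $\kappa>0$.* We compare $\rho_k$ with a given $z\in(0,H)$. Choose $\beta>0$ and $\alpha=z\beta$ so that

$$\max(\alpha,\beta)=\tfrac12\min\{\kappa/H,\ \max p_r,\ \max p_k\}.$$

The right side is positive, since $\min a_r<v_k$ and $\theta_k<1$. The functions $h_r=p_r-\alpha$ and $h_k=p_k-\beta$ are negative at $x^k$, and each has a zero in $\Delta$. Move from $x^k$ towards a zero of $h_r$, and let $y$ be the first point at which either function vanishes.

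Start with the report $b_j=p_j$ on $K\setminus\{r,k\}$. This set is nonempty, because $\kappa>0$ while $p_r(x^k),p_k(x^k)\le0$. Of the columns $r$ and $k$, first insert one whose function vanishes at $y$, along that function and at $y$. Then insert the other along its own function, at any zero. Use tolerance $\kappa/2$ both times.

The second function is nonpositive at $y$, so the second insertion leaves $y$ in the region of the first column. The best rescaled payoffs on the regions of $r$ and $k$ are therefore exactly $w-z\beta$ and $w-\rho_k\beta$.

On the region of any other $j$, Lemma 4 gives $p_r,p_k<\kappa$. Hence $p_j\ge\kappa$ there, and $\bar a_j\le w-\kappa/H<w-\alpha$. So the response is either $r$, showing $z\le\rho_k$, or $k$, showing $\rho_k\le z$. Bisection finds $\rho_k$ with $O(L)$ queries.

If all columns are processed, we know $\bar a_j$ for all $j\in K$. We compute $\bar v$ and complete the chart with the functions $\bar v-\bar a_j$.

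**Cost.** Steps 2 and 5 use $O(mnL)$ queries. The other steps use $O(mn+nL)$. The learned ratios and thresholds have $O(L)$ bits. Each report is built from them by linear programs and at most two insertions, so all bit lengths and running times are polynomial.

### Using the verification oracle

Testing each $(e_i,j)$ under a report on $\{j\}$ finds all maximizing rows of all columns, with $mn$ queries. So we know the fake atoms and the constant columns.

Delete the fake atoms before the covering test, and treat fake columns of $P$ as high. By Lemma 7, the test then decides whether $v<\mu$ in every game. If $v=\mu$, the functions $g_j$ form a chart by the same argument as before. If $v<\mu$, use the set of genuine atoms in place of Step 4, and discard exactly the constant columns in Step 6.

Every other query can be simulated by at most two verification queries.

- For a probe, test $(y,k)$ and $(y',k)$. By Lemma 5, if neither is an SSE, then $k$ is not the response of any SSE.
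- In all remaining queries, only the response matters and only two responses are possible. For one of them we know a maximizer on its region: $e_{t_j}$ when comparing maxima, any point with $u_k=z$ in Lemma 6, and $y$ in Step 7. Test that profile.

So $O(mnL)$ verification queries give a chart of any game.

### Distinct column maxima

Sort the maxima with $n$ selection queries, by repeatedly submitting the zero report on the columns not yet returned.

Suppose column $k$ has $q\ge1$ columns below it. We can perform up to $q$ comparisons on disjoint pairs of rows in one query. Assign each comparison to a lower column $j$, and let $h_j$ be its probe from Step 2. Report $b_k=0$ and $b_j=-h_j$ on these columns, so that $R_k=\bigcap_j\{h_j\ge0\}$.

The constraints involve disjoint coordinates. So the minimum of $d$ on $R_k$ is $\xi\sum_j\sigma_j<1/H$, with $\sigma_j$ as in Lemma 5. It is attained by moving total mass at most $m\xi$ away from $e_t$. The response is therefore $k$. The answer minimizes the contribution of each pair separately, so its support answers all the comparisons.

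A tournament round with $p$ matches now costs $O(\lceil p/q\rceil L)$ queries. Step 2 costs

$$\sum_{q=1}^{n-1}O\bigl((m/q+\log m)L\bigr)=O((m+n)L\log(mn)).$$

Since $U=\{1\}$, there are at most $m+n$ atoms, and all other steps cost $O((m+n)L)$.

## 4. From charts to reports

**Lemma 8.** Suppose $\max_jg_j\ge0$ on $\Delta$, every column satisfies (C2), and column $k$ also satisfies (C1) and (C3). Given the $g_j$ and $t_k$, we can compute in polynomial time:

- (a) a report inducing $(y,k)$, for any rational $y$ with $g_k(y)\le0$;
- (b) if $k$ is not a floor column and $0<\varepsilon\le1$, a report all of whose SSEs pay the follower at least $V_k-\varepsilon$, where $V_k=\max\{f_k(x):g_k(x)\le0\}$.

*Proof.* Let $h$ be affine, with $h(y)=0$ and $\max(h,\max_{j\ne k}g_j)\ge0$ on $\Delta$. Consider the surrogate leader matrix with column $-h$ in position $k$ and columns $-g_j$ elsewhere. Its maximin value is at most $0=-h(y)$. Theorem B gives a report for which $(y,k)$ is an SSE of the surrogate game. Thus

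$$y\in R_k\subseteq\{h\ge0\},\qquad R_j\subseteq\{g_j\ge0\}\subseteq\{a_j\le v\}\quad(j\ne k).$$

(a) Take $h=g_k-g_k(y)\ge g_k$. By (C1), $a_k(y)\ge v$. On $R_k$ we have $a_k\le a_k(y)$, either by (C3) or because $M_k=v$. So $(y,k)$ is an SSE.

(b) Let $y^*$ attain $V_k$, and put $y=(1-\varepsilon)y^*+\varepsilon e_{t_k}$. Then $a_k(y)>v$, $g_k(y)<0$ and $f_k(y)\ge V_k-\varepsilon$. For any admissible $h$, every SSE has the form $(x,k)$ with $h(x)\ge0$ and $a_k(x)\ge a_k(y)$.

If $g_k<0$ throughout $\Delta$, then $h=f_k-f_k(y)$ is admissible and we are done. Otherwise $a_k$ is nonconstant by (C2), so (C3) gives $g_k(x)\le g_k(y)$. Take

$$h=g_k-g_k(y)\,\bigl(1+f_k-f_k(y)\bigr)\ \ge\ g_k .$$

Now $h(x)\ge0$ gives $|g_k(y)|\,(f_k(x)-f_k(y))\ge g_k(y)-g_k(x)\ge0$. ∎

Given a chart, $V=\max_kV_k$ is found by $n$ linear programs, and Lemma 8(a) supplies the reports. This proves Theorem 1.

## 5. Every game: proof of Theorem 2

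Put $W^*=\max(V^+,W_0)$.

**Upper bound.** If some SSE for a report has its response outside $S$, it pays the follower at most $V^+$. Otherwise the report has value $v$. Then every $x\in X^*$, together with any best response, is an SSE, and that response lies in $S$. So some SSE pays at most $W_0$. Hence $W\le W^*$.

**Regular games.** Every maximin strategy maximizes every floor column. If $A$ is regular and $S\ne\emptyset$, then $X^*$ is a single vertex, and it is the only inducible strategy in each floor column. So $W^*=V$. If $S=\emptyset$, this equality is immediate.

**The algorithm.** We use the standard principle of optimism. In round $\tau$, put $\varepsilon=1/\tau^2$. An *offer* is a report together with a number, its *promise*. After an initial learning phase, we always play an offer with the largest promise. The offer *fails* if the payoff is below its promise minus $\varepsilon$. We show that the largest promise is always at least $W^*$, and that there are at most $mn+1$ failures.

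In the learning phase, run Steps 1–3. Save $U$ and the functions $g_j$ defined by the set of all atoms. If that set covers, run Steps 4–7 as if $v<\mu$. Abort them if an operation is undefined, or if they exceed the time or query bounds proved for $v<\mu$. This phase takes $O(mnL)$ rounds.

*The chart offer.* If Steps 4–7 finish, apply Lemma 8(b) to the column with the largest $V_k$ in their output, and promise $V_k$. Withdraw this offer permanently if it fails or cannot be computed. If $v<\mu$, it promises $V=W^*$ and never fails.

The other offers use the saved data, which we update as we play. To *move $k$ into $U$* means to add it to $U$, and to set $C_k=[m]\setminus\{t_k\}$ and $g_k(x)=\sum_{i\in C_k}x_i$.

*Column offers.* For each $k\notin U$, promise $V_k$ and use the construction of Lemma 8(b). It is always defined, since $g_k(e_{t_k})\le0$ and $g_1\ge0$. If the offer fails, move $k$ into $U$.

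*The joint offer.* Let $\widehat X=\{x:g_j(x)\le0\text{ for all }j\}$. Promise

$$\widehat W=\min_{x\in\widehat X}\max_{j\in U}f_j(x),$$

or $\widehat W=1$ if $\widehat X$ is empty. For $j\in U$ put $\phi_j=f_j-\widehat W+\varepsilon\ge-1$. Compute

$$\kappa=\min_x\max\Bigl\{\max_jg_j(x),\ \max_{j\in U}\phi_j(x)\Bigr\}.$$

The first term is positive outside $\widehat X$ and the second is positive on $\widehat X$, so $\kappa>0$. Report

$$b_j=(2/\kappa)g_j+\phi_j\quad(j\in U),\qquad b_j=g_j\quad(j\notin U).$$

Since $g_j\ge0$ and $\phi_j\ge-1$ for $j\in U$, we have $\max_jb_j>0$ everywhere. So the answer $(x,j)$ has $b_j(x)>0$. If $j\in U$ and $g_j(x)=0$, then $\phi_j(x)>0$ and the offer does not fail.

A failure therefore has $g_j(x)>0$. In that event, if $j\in U$, delete the support of $x$ from $C_j$. Otherwise move $j$ into $U$.

**Counting failures.** Each failure of a column offer or the joint offer enlarges $U$ or shrinks some $C_j$. So these offers fail at most $mn$ times in total.

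**The largest promise.** The case $v<\mu$ is settled by the chart offer. Suppose $v=\mu$. The following invariants hold after Step 3, because every $v_k$ equals $v$:

1. $U\subseteq S$.
2. For every $j$, $g_j(x)\le0$ implies $a_j(x)\ge v$.
3. Every column outside $S$ satisfies (C1)–(C3).

Floor columns satisfy (C2) automatically. By Lemma 8(b), a column offer can thus fail only for a floor column. A failure of the joint offer has $g_j(x)>0$ and $a_j(x)\ge v$. If $j\notin U$, this violates (C1), so $j\in S$. If $j\in U$, all deleted rows maximize $a_j$. Hence every update preserves the invariants.

Columns outside $S$ never enter $U$, so the largest promise is at least $V^+$. If $\widehat X$ is empty, the joint promise is $1\ge W_0$. Otherwise let $x$ attain $\widehat W$. By invariant 2, $x\in X^*$, so

$$W_0\le\max_{j\in S}f_j(x)\le\max\Bigl(\widehat W,\ \max_{k\notin U}V_k\Bigr).$$

Thus the payoff is at least $W^*-1/\tau^2$ in all but $O(mnL)$ rounds. Applying this to a leader who always selects the follower's worst SSE gives $W\ge W^*$. ∎

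## 6. Lower bounds: proof of Theorem 3

Suppose that $G$ games have pairwise disjoint sets of correct outputs, and that each query has at most $D$ possible answers. For a fixed random seed, an algorithm making $Q$ queries has at most $D^Q$ outputs. Success probability $2/3$ therefore requires $D^Q\ge2G/3$.

For verification, $D=2$. For selection, let the leader always return a vertex of the relevant region. Each region is defined by $m+n-1$ inequalities in dimension $m-1$. Hence

$$D\le n\binom{m+n-1}{m-1},\qquad \log D=O(\min(m,n)\log(m+n)).$$

Put $N=2^{L-1}$ and $\lambda_j=N+\min(j,N)$. The parameters $c_{ij}$ below range over $\{0,\dots,N\}$.

**(a)** Take $a_1=(0,-1,\dots,-1)$ and $a_j=(\lambda_j,-c_{2j},\dots,-c_{mj})$ for $j\ge2$. Then $v=0$ and the game is regular. On the edge $[e_1,e_i]$, the profile $(x,j)$ is inducible exactly when $x_i\le\lambda_j/(\lambda_j+c_{ij})$. So the inducible set determines all parameters, and $\log G=\Omega(mnL)$.

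**(b)** Let $q=\min(n,\lceil m/2\rceil)\ge2$. Define $A$ as follows.

- In the first $q$ columns, row $i\le q$ is $\lambda_i(e_i-e_{i+1})\in\mathbb R^q$, with indices modulo $q$.
- In those columns, row $i>q$ is $(c_{i1},-c_{i1},c_{i2},-c_{i2},\dots)$, with a final zero if $q$ is odd.
- Each column $j>q$ is the constant $\lambda_j$.

Then $M_j=\lambda_j$ and $\sum_{j\le q}a_j=0$. The convex hull of the first $q$ rows contains a neighbourhood of $0$ in the zero-sum hyperplane of $\mathbb R^q$. Hence $v=0<\mu$. Also, for each $j\le q$ there is $z^j\in\Delta$ with $a_k(z^j)>0$ for all $k\ne j$.

Let $f_1(x)=x_q$ and $f_j=0$ for $j\neq1$. Since $a_1(e_1)>0>a_1(e_q)$, every optimal profile has response $1$ and leader payoff $0$. So every optimal report has value $0$. We claim that its regions satisfy

$$\bigcap_{j\le q}R_j=X:=\{x\in\Delta:a_1(x)=\dots=a_q(x)=0\}.$$

On the left side, the first $q$ payoffs are nonpositive and sum to zero, so they vanish. Conversely, let $x\in X$. At points strictly between $x$ and $z^j$, every column other than $j$ has positive payoff, so these points lie in $R_j$. Since $R_j$ is closed, $x\in R_j$.

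For each $i>q$, the set $X$ contains a point supported on $[q]\cup\{i\}$ with $x_i>0$. Any such point determines row $i$ from the first $q$ rows. So an optimal report determines $A$, and

$$\log G=(m-q)\lfloor q/2\rfloor\log(N+1)=\Omega(m\min(m,n)L).$$

**(c)** Take a map $\pi:[m]\to[n]$ with $\pi(1)=1$ and $\pi(2)=2$. Put $a_j(e_i)=-1$ if $j=\pi(i)$, and $0$ otherwise. Then $v<0=\mu$.

Let $f_1(x)=x_1$ and $f_j=0$ for $j\neq1$. Since $V>0$, an optimal report has negative value. Its only best response to $e_i$ is therefore $\pi(i)$, so it determines $\pi$.

The leader keeps a candidate set for $\pi(i)$ for each $i\ge3$, initially $[n]$. Given a report, she picks a row $i$ with at least two candidates and a best response $j$ to $e_i$. She answers $(e_i,j)$ and removes $j$ from that row's candidates. In every surviving game this answer has the largest possible payoff, $0$, so it is an SSE. At least two games survive until $(m-2)(n-1)$ queries have been made.

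**(d)** *Regularity.* Let $a_2=(1,1)$, $f_1=(0,1)$ and $f_2=(\frac12,\frac12)$. Consider the game with $a_1=(0,0)$, where $V=1$, and the game with $a_1=(0,-1)$, where $V=\frac12$.

If $R_2\ne\emptyset$, the two games have the same SSEs, all with response $2$. Otherwise $(e_1,1)$ is an SSE in both. So the oracle can answer identically in the two games. A report with $R_2\ne\emptyset$ earns only $\frac12$ in the first game, and a report with $R_2=\emptyset$ earns $0$ in the second. Every output thus misses $V$ by $\frac12$ in one of them.

*Knowledge of $L$.* Let $a_1=(0,-1)$, $a_2=(1,-c)$, $f_1=0$ and $f_2(x)=x_2$, with $c\ge1$ rational. These games are regular. An optimal report must have $\min_{x\in R_2}x_2=1/(1+c)$, so it determines $c$.

For a fixed report, the leader optimizes over finitely many vertex profiles, whose payoffs are affine in $c$. One of them is therefore an SSE for all $c$ in some interval $[1,1+\delta]$ with $\delta>0$. A deterministic algorithm that halts on these answers for $c=1$ gives the same output for some rational $c>1$. That output cannot be optimal for both. ∎

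## References

[1] G. Birmpas, J. Gan, A. Hollender, F. J. Marmolejo-Cossío, N. Rajgopal and A. A. Voudouris. Optimally deceiving a learning leader in Stackelberg games. *Journal of Artificial Intelligence Research* 72 (2021), 507–531. arXiv:2006.06566.

[2] Y. Chen, X. Deng, J. Gan and Y. Li. Learning to manipulate a commitment optimizer. arXiv:2302.11829, 2023.

[3] Y. Chen, X. Deng, J. Gan and Y. Li. Learning a Stackelberg leader's incentive from optimal commitments. *ACM Conference on Economics and Computation*, 2025.
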